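# Finite group actions on manifolds that dominate nilmanifolds: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Daura Serrano's paper arXiv:2506.11174. A transfer argument extends homomorphisms to nilpotent Lie groups. This gives the Jordan property and the bounds on symmetry and stabilizers. The rigidity statements, including Mundet i Riera's theorem for tori, then follow from a lemma on roots of module automorphisms.

## 1. Results

Throughout, $M$ is a closed connected oriented topological manifold of dimension $n\ge1$, and actions are continuous. Let $N$ be a simply connected nilpotent Lie group with centre $Z$, let $\Gamma\subset N$ be a lattice, and let
$$f:M\to X=\Gamma\backslash N$$
be a map of non-zero degree. Put $a=\dim Z=\operatorname{rank}Z(\Gamma)$. "Bounded" means bounded in terms of $M$ and $f$.

The invariant $\operatorname{disc-sym}(M)$ is the largest $k$ such that $(\mathbb Z/r)^k$ acts effectively on $M$ for infinitely many $r$.

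**Theorem A** ([D1, Theorem 1.10]).

1. $\operatorname{Homeo}(M)$ is Jordan: each finite subgroup has an abelian subgroup of bounded index.
2. $\operatorname{disc-sym}(M)\le a\le n$. If $\operatorname{disc-sym}(M)=n$, then $H^*(M;\mathbb Z)\cong H^*(T^n;\mathbb Z)$ as rings. If moreover $\pi_1M$ is virtually solvable, then $M$ is homeomorphic to $T^n$.
3. If $\chi(M)\neq0$, the finite subgroups of $\operatorname{Homeo}(M)$ have bounded order.
4. Each finite subgroup of $\operatorname{Homeo}(M)$ has a subgroup of bounded index with boundedly many distinct stabilizers.

A *tower* on $M$ is a sequence $M\to M_1\to\dots\to M_k$ of finite regular coverings with abelian deck groups. In [D1] this is called a free iterated action of abelian groups. Its *abelian rank* is the least sum of the ranks of the factors in a chain
$$\pi_1M=E_0\trianglelefteq E_1\trianglelefteq\dots\trianglelefteq E_j=\pi_1M_k$$
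with abelian factors. Here rank means the minimal number of generators. By covering space theory this is the invariant $\operatorname{rank}_{ab}$ of [D1].

The invariant $\operatorname{disc-sym}_2(M)$ is the lexicographically largest pair $(\alpha,\beta)$ with the following property. For infinitely many primes $p$ there is a tower $M\to M_1\to M_2$ of abelian rank $\alpha+\beta$ with groups $(\mathbb Z/p^s)^\alpha$ and $(\mathbb Z/p)^\beta$. The exponent $s\geq 1$ may depend on $p$.

**Theorem B** ([D1, Theorems 1.17 and 6.2, and the final corollary]). Suppose that $N/Z$ is abelian, and put $b=n-a$. Then
$$\operatorname{disc-sym}_2(M)\le(a,b)=\operatorname{disc-sym}_2(X).$$
Suppose that equality holds, and let $X'=f_*(\pi_1M)\backslash N$. Then $H^*(M;\mathbb Q)\cong H^*(X;\mathbb Q)$ and $H^*(M;\mathbb Z)\cong H^*(X';\mathbb Z)$ as rings. If also $\pi_1M$ is virtually solvable, then $M$ is homeomorphic to $X'$.

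As in [D1, §6], the principal $T^a$-bundle $X\to T^b$ meant here is the one defined by the full centre.

### Previous work

Mundet i Riera [M] proved the case $X=T^n$ of Theorem A. His rigidity proof rests on a finite generation theorem for modules over Laurent polynomial rings. Qin, Su and Wang [QSW, Theorem G] independently found a related criterion.

To my knowledge, the only earlier proofs of Theorems A and B are Daura Serrano's. His proof of Theorem A uses:

- Wehrfritz's theorem on outer automorphism groups;
- the Lee–Raymond theory of actions on nilmanifolds, and the results of [D2] on aspherical manifolds;
- the Mann–Su theorem and Mundet i Riera's almost fixed point theorem;
- the torus theorem of [M].

His proof of Theorem B adds a finite generation argument that uses prime localization in noncommutative Noetherian rings.

### What is new

The proofs are new, and they use none of the results just listed. There are two main simplifications.

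- Lemma 1 extends $f_*$ to the group of all lifts of an action, assuming only that the action is trivial on $H^1(M;\mathbb R)$. The equivariant map is then just a classifying map.
- Lemma 4 replaces both finite generation theorems. Over a finite field it is enough to treat one automorphism at a time, and this takes only a dimension count or an eigenvalue count.

Several ideas are borrowed. Lemma 1 is an obstruction argument in the style of Stallings [S]. Factoring maps to aspherical spaces through orbit spaces goes back at least to [DS] and [GLO]. Lemma 2 is known (see [M, Lemma 4.4]) and is reproved here. The route from roots of deck transformations to an acyclic cover is Mundet i Riera's. In §6, the ideas of regrouping a tower at the centre and of lifting it to a finite cover come from [D1], as does the model tower.

### Classical facts used

Besides textbook algebra, topology and dimension theory, we use the following.

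- **Mal'cev** [R, Ch. II]. Elements of $N$ have unique roots, $\Gamma$ is finitely generated, and its centralizer in $N$ is $Z$. The groups $\Gamma\cap Z$ and $\Gamma Z/Z$ are lattices in $Z$ and $N/Z$.
- **Nomizu** [N]. A finite covering $\Gamma'\backslash N\to\Gamma\backslash N$ induces an isomorphism on rational cohomology.
- **Minkowski.** Finite subgroups of $\mathrm{GL}_k(\mathbb Z)$ have order bounded in terms of $k$.
- **Newman** [B, III.9]. The fixed set of a non-trivial periodic homeomorphism of a connected manifold has empty interior.
- **Hall** [H1, H2]. The ring $R\Gamma$ is Noetherian if $R$ is a field or $\mathbb Z$. Simple $\mathbb Z\Gamma$-modules are finite.
- **Goldie** [GW, Ch. 5]. In a Noetherian module there is a bound on the number of non-zero submodules whose sum is direct.
- **Topological rigidity.** A closed manifold homotopy equivalent to a nilmanifold is homeomorphic to it. See [FH] for $n\ne3,4$ and [FQ, §11.5] for $n=4$. The case $n=3$ follows from the work of Waldhausen and Perelman. As in [M] and [D1], this fact is needed only for the two homeomorphism statements.

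### Notation

The map $f$ lifts to $f_*(\pi_1M)\backslash N$. This is a finite cover of $X$, because $\deg f\neq0$. By Nomizu's theorem we may replace $X$ by this cover. So we assume from now on that
$$\varphi=f_*:\pi=\pi_1M\longrightarrow\Gamma$$
is onto. Let $d=|\deg f|$ and $P=\ker\varphi$. Let $\widetilde M$ be the universal cover, and let $\widehat M=\widetilde M/P$ be the cover with deck group $\Gamma$.

Let $W=\operatorname{Norm}_N(\Gamma)/\Gamma$. This Lie group acts freely on $X$ by left multiplication. It is compact, being a closed subset of $X$. The identity component of the normalizer centralizes the discrete group $\Gamma$, so it equals $Z$. Hence the $a$-dimensional torus
$$T=\Gamma Z/\Gamma$$
has finite index in $W$.

## 2. Transferring an action to the nilmanifold

**Lemma 1.** Let $D$ be a normal subgroup of finite index in a group $E$. Suppose that $E/D$ acts trivially on $H^1(D;\mathbb R)$. Then every homomorphism $\varphi$ from $D$ to a simply connected nilpotent Lie group $N$ extends uniquely to $E$.

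*Proof.* By transfer, restriction identifies $H^i(E;\mathbb R)$ with $H^i(D;\mathbb R)^{E/D}$. So restriction is onto for $i=1$ and injective for $i=2$. The same holds with coefficients in the vector group $Z$.

We induct on $\dim N$, the case $N=1$ being trivial. By induction, $\varphi \bmod Z$ extends to a homomorphism $E\to N/Z$. The obstruction to lifting it to $N$ lies in $H^2(E;Z)$. The obstruction vanishes on $D$, so it is zero. Let $\psi:E\to N$ be a lift.

On $D$ we have $\varphi=\psi\cdot\eta$ for a homomorphism $\eta:D\to Z$. Extend $\eta$ to $E$. Then $\psi\cdot\eta$ extends $\varphi$. Uniqueness follows from the uniqueness of roots in $N$. ∎

**Lemma 2.** Let a finite group $K$ act effectively on $M$, and let $h:M\to X$ be a $K$-invariant map of non-zero degree. Then $|K|$ divides $\deg h$.

*Proof.* The group $K$ preserves orientation, since $\deg h\ne0$. Let $S$ be the closed set of points with non-trivial stabilizer, and let $U=M\setminus S$. By Newman's theorem $S$ has empty interior, so $\dim S<n$.

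The orbit map is locally injective on each locally closed set $\{x:K_x=L\}$. Thus $S/K$ is a countable union of compact sets that embed in $S$. The sum theorem of dimension theory gives $\dim S/K<n$.

In integral Čech cohomology we therefore have $H^n(S/K)=0$, so $H^n_c(U/K)\to H^n(M/K)$ is onto. Now $U\to U/K$ is a $|K|$-sheeted covering of oriented manifolds. Hence every class pulled back from $H^n(M/K)$ evaluates on $[M]$ to a multiple of $|K|$. The lemma follows, because $h$ factors through $M/K$. ∎

Suppose that a finite group $G$ acts effectively on $M$. The lifts of its elements to $\widetilde M$ form a group $E$. It acts properly, and $E/\pi=G$.

If $G$ acts trivially on $H^1(M;\mathbb R)$, Lemma 1 extends $\varphi$ to a homomorphism $\varphi:E\to N$. Its image $\Lambda$ contains $\Gamma$ as a normal subgroup of finite index, so $\Lambda$ is a lattice. We obtain a homomorphism
$$\rho:G\twoheadrightarrow\Lambda/\Gamma\subset W .$$

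**Proposition 3.** In this situation $f$ is homotopic to a $\rho$-equivariant map. The group $K=\ker\rho$ contains every stabilizer $G_x$, and $|K|$ divides $d$.

*Proof.* The group $\Lambda$ acts properly on $Y=\widetilde M/\ker(\varphi:E\to N)$. It acts freely because it is torsion-free. So $Y\to M/G$ is a principal $\Lambda$-bundle over a compact Hausdorff space.

The bundle $N\to\Lambda\backslash N$ is universal, since $N$ is contractible. Hence there is a $\Lambda$-equivariant map $Y\to N$. The composite $\widetilde M\to N$ is $\varphi$-equivariant, so it descends to a $\rho$-equivariant map $h:M\to X$. Both $h$ and $f$ induce $\varphi$ on $\pi$, up to conjugacy. Since $X$ is aspherical, $h\simeq f$.

Stabilizers lie in $K$ because $W$ acts freely on $X$. The map $h$ is $K$-invariant, so $|K|$ divides $d$ by Lemma 2. ∎

## 3. Proof of Theorem A, apart from the equality case

Let a finite group $G$ act effectively on $M$. Apply Proposition 3 to the subgroup that acts trivially on $H^*(M;\mathbb R)$, and let $G_0=\rho^{-1}(T)$. By Minkowski's theorem and the finiteness of $[W:T]$, there is a constant $C$, independent of $G$, such that
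$$[G:G_0]\le C,\qquad G_0/K\subset T,\qquad |K|\le d. \tag{1}$$

*Part 1.* The group $G_0$ is generated by at most $a+d$ elements. Each of its conjugacy classes lies in a coset of $K$, so each generator has a centralizer of index at most $d$. The centre of $G_0$ thus has index at most $Cd^{a+d}$ in $G$.

*The inequality in part 2.* If $G=(\mathbb Z/r)^k$, then $G_0/K$ lies in the $r$-torsion subgroup $T[r]$, which has order $r^a$. So $r^k\le Cd\,r^a$. For large $r$ this forces $k\le a$.

*Part 3.* Every element of $G_0$ has Lefschetz number $\chi(M)$. If $\chi(M)\neq0$, every element of $G_0$ has a fixed point and so lies in $K$. Hence $|G|\le Cd$.

*Part 4.* The stabilizers of $G_0$ are subgroups of $K$, so there are at most $2^d$ of them. ∎

## 4. Roots and acyclicity

**Lemma 4.** Let $\ell$ be a prime, let $H$ be a finitely generated $\mathbb F_\ell\Gamma$-module, and let $\mathcal A$ be its group of module automorphisms.

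- **(a)** Suppose that $z\in\mathcal A$ has an $r$-th root in $\mathcal A$ for infinitely many $r$. If $\Gamma$ is abelian, or if these $r$ are prime, then $z$ has finite order.
- **(b)** For all large primes $p$, the group $\mathcal A$ has no element of order $p$.

Theorem A needs only the abelian case of (a).

*Proof.* (a) Let $\mathbb F_\ell[x]$ act on $H$ with $x$ acting as $z$. Put
$$F=\mathbb F_\ell(x),\qquad V=F\otimes_{\mathbb F_\ell[x]}H .$$
Then $V$ is a finitely generated $F\Gamma$-module.

If $V=0$, some non-zero polynomial in $z$ kills a finite generating set of $H$, and hence all of $H$. Then the ring $\mathbb F_\ell[z]$ is finite, and $z$ has finite order.

Suppose instead that $V\neq0$. An $r$-th root of $z$ induces an $F\Gamma$-endomorphism $w$ of $V$ with $w^r=x$. The polynomial $y^r-x\in F[y]$ is irreducible by Eisenstein's criterion.

If $\Gamma$ is abelian, fix a maximal ideal $\mathfrak m\subset F\Gamma$ with $V/\mathfrak mV\neq0$. By the Nullstellensatz, $V/\mathfrak mV$ has finite dimension over $F$. The operator $w$ makes it a vector space over the field $F[y]/(y^r-x)$, so $r$ divides that dimension. This cannot hold for infinitely many $r$.

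For general $\Gamma$ we use the following observation. It holds for any field $F$ and any finitely generated $F\Gamma$-module $V$.

> (†) There is a constant $c(V)$ such that $\deg q\le c(V)$ whenever $q\in F[y]$ is irreducible and separable and $\ker q(w)\neq0$ for some $w\in\operatorname{End}_{F\Gamma}V$.

Indeed, $\ker q(w)$ is a non-zero vector space over $F[y]/(q)$. So each of the $\deg q$ roots of $q$ is an eigenvalue of $w$ on $\overline F\otimes_FV$. The eigenspaces are $\overline F\Gamma$-submodules of this Noetherian module, and their sum is direct. Goldie's bound gives (†).

Taking $q=y^r-x$ for a prime $r>\max(\ell,c(V))$ now gives a contradiction.

(b) Let $w\in\mathcal A$ have prime order $p\neq\ell$. Then $\ker q(w)\ne0$ for some irreducible factor $q$ of $(y^p-1)/(y-1)$ over $\mathbb F_\ell$. The roots of $q$ have order $p$, so $p<\ell^{\deg q}$. By (†) applied to $H$, we get $p<\ell^{c(H)}$. ∎

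The lemma applies to the homology of $\widehat M$. Indeed, $M$ is a retract of a finite complex, and $R\Gamma$ is Noetherian for $R=\mathbb Z$ or $\mathbb F_\ell$. Hence $H_*(\widehat M;R)$ is a finitely generated $R\Gamma$-module.

Call $f$ *acyclic* if $\widehat M$ has the integral homology of a point. Since $\widehat M$ is the homotopy fibre of $f$, an acyclic $f$ induces an isomorphism of integral cohomology rings.

**Lemma 5.** Suppose that, for every prime $\ell$, every element of $\Gamma$ acts with finite order on $H_*(\widehat M;\mathbb F_\ell)$. Then $f$ is acyclic.

*Proof.* Fix $\ell$. A finitely generated nilpotent torsion group is finite. So a subgroup $\Gamma_0\subset\Gamma$ of finite index acts trivially on $H_*(\widehat M;\mathbb F_\ell)$. The spectral sequence of the covering is
$$E^2_{ij}=H_i(\Gamma_0\backslash N;\mathbb F_\ell)\otimes H_j(\widehat M;\mathbb F_\ell)\ \Longrightarrow\ H_{i+j}(\widehat M/\Gamma_0;\mathbb F_\ell).$$
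Let $j$ be maximal with $H_j(\widehat M;\mathbb F_\ell)\ne0$. The corner term $E^2_{nj}$ is non-zero and survives. Since $\widehat M/\Gamma_0$ is an $n$-manifold, $j=0$.

It follows that for $j>0$ the group $H_j(\widehat M;\mathbb Z)$ is divisible by every prime, so it has no non-zero finite quotient. But a non-zero finitely generated $\mathbb Z\Gamma$-module has a simple quotient, and that quotient is finite. Hence $H_j(\widehat M;\mathbb Z)=0$. ∎

For a subgroup $\pi'\subset\pi$ of finite index, write $M'=\widetilde M/\pi'$. Let $f':M'\to\varphi(\pi')\backslash N$ be the lift of $f$. It has non-zero degree and is onto on fundamental groups.

**Lemma 6.** If $\pi'$ is solvable and $f'$ is acyclic, then $M$ is homeomorphic to $X$.

*Proof.* The space $\widetilde M/(\pi'\cap P)$ is acyclic. So the solvable group $\pi'\cap P$ is perfect, and hence trivial. Thus $\widetilde M$ is contractible and $P$ is finite. The fundamental group of an aspherical manifold is torsion-free, so $P=1$. Therefore $f$ is a homotopy equivalence, and topological rigidity applies. ∎

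## 5. The equality case of Theorem A

Suppose that $\operatorname{disc-sym}(M)=n$. By §3 we have $a=n$, so $N$ is abelian and $X=T^n$. We continue to write $N$ multiplicatively. We prove that $f$ is acyclic using only this consequence of the hypothesis:

> (∗) There is a constant $c$ such that, for infinitely many $r$, a finite group $G$ of exponent dividing $r$ and order at least $r^n/c$ acts effectively on $M$.

By (1), the group $\rho(G_0)$ has index at most $cCd$ in $T[r]$. So it contains all $m$-th powers in $T[r]$, where $m=\lceil cCd\rceil!$ is independent of $r$.

Let $E$ be the group of lifts of $G_0$. The group $E/P$ acts on $\widehat M$. Its normal subgroup $\Gamma=\pi/P$ is central, because $\varphi:E/P\to N$ is injective on $\Gamma$ and $N$ is abelian.

Let $t\in\Gamma$. By the choice of $m$, there is $u\in E/P$ with $\varphi(u)=t^{m/r}$. The element $u^rt^{-m}$ lies in the kernel of $E/P\to N$, and this kernel embeds in $K$. Since $|K|$ divides $d$, we get
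$$(u^d)^r=t^{md}.$$
This holds for infinitely many $r$, and each $u$ commutes with $\Gamma$. By Lemma 4(a), $t$ acts with finite order on $H_*(\widehat M;\mathbb F_\ell)$ for every $\ell$. By Lemma 5, $f$ is acyclic. So $H^*(M;\mathbb Z)\cong H^*(T^n;\mathbb Z)$.

Suppose now that $\pi$ is virtually solvable. Being finitely generated, it has a solvable characteristic subgroup $\pi'$ of some finite index $e$. If $E$ is the group of lifts of an effective action of $(\mathbb Z/r)^n$, then $E/\pi'$ acts effectively on $M'$. This group has order $er^n$ and exponent dividing $er$. Thus $M'$ satisfies (∗), and $f'$ is acyclic. Lemma 6 completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### Step 1. The upper bound

Consider a tower $M\to M_1\to M_2$ with groups $(\mathbb Z/p^s)^\alpha$ and $(\mathbb Z/p)^\beta$, where $p$ is large. Its fundamental groups $\pi\trianglelefteq E_1\trianglelefteq E$ all act on $\widetilde M$.

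By Minkowski's theorem the first deck group acts trivially on $H^1(M;\mathbb R)$. Hence $b_1(M_1)=b_1(M)$. The same Minkowski bound then shows that the second deck group acts trivially on $H^1(M_1;\mathbb R)$. Applying Lemma 1 twice, we extend $\varphi$ to $E$. Put $\Gamma_1=\varphi(E_1)$ and $\Lambda=\varphi(E)$.

Since $X$ is aspherical, $f$ factors up to homotopy through the covering $M\to\widetilde M/\varphi^{-1}(\Gamma)$. The number of sheets of this covering is a power of $p$ and divides $d$. For large $p$ we conclude that $\varphi^{-1}(\Gamma)=\pi$.

Consequently $\Lambda=E/P$ acts on $\widehat M$, extending the action of $\Gamma$. Also, chains from $\pi$ to $E$ correspond to chains from $\Gamma$ to $\Lambda$ with the same factors.

For $p>[W:T]$, the $p$-group $\Gamma_1/\Gamma\subset W$ lies in $T$. Hence $\alpha\le a$ and $\Gamma_1\subset\Gamma Z$. Now consider the chain
$$\Gamma\ \trianglelefteq\ \Lambda\cap\Gamma Z\ \trianglelefteq\ \Lambda .$$
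Its first factor lies in $T$, so it has rank at most $a$. Its second factor is $\Lambda Z/\Gamma Z$. This is a quotient of $\Lambda/\Gamma_1\cong(\mathbb Z/p)^\beta$ and a subgroup of the torus $N/\Gamma Z\cong T^b$. So it is isomorphic to $(\mathbb Z/p)^e$ for some $e\le b$.

If the tower has abelian rank $\alpha+\beta$, we obtain
$$\alpha\le a,\qquad \alpha+\beta\le a+e\le a+b .$$
This proves $\operatorname{disc-sym}_2(M)\le(a,b)$.

Call a tower as above *full* if $\alpha=a$ and $e=b$. If $\operatorname{disc-sym}_2(M)=(a,b)$, the displayed inequalities show that $M$ has full towers for infinitely many $p$.

### Step 2. Full towers for infinitely many $p$ make $f$ acyclic

For a full tower, $\Gamma_1/\Gamma$ contains all the $p$-torsion of $T$, and $\Lambda Z/\Gamma Z$ is all the $p$-torsion of $N/\Gamma Z$. Together with the fact that both deck groups are $p$-groups, this gives:

- **(i)** Every element of $\Gamma\cap Z$ has a $p$-th root in $\Lambda\cap Z$.
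- **(ii)** Every $t\in\Gamma$ can be written as $t=u^pz$ with $u\in\Lambda$ and $z\in\Lambda\cap Z$.
- **(iii)** Every $g\in\Lambda$ satisfies $g^{p^{s+1}}\in\Gamma$.

Fix a prime $\ell$. The module $H=H_*(\widehat M;\mathbb F_\ell)$ and the group $\mathcal A=\operatorname{Aut}_{\mathbb F_\ell\Gamma}H$ do not depend on $p$. The central subgroup $\Lambda\cap Z$ acts on $H$ through $\mathcal A$.

By (i) and Lemma 4(a), each element of $\Gamma\cap Z\cong\mathbb Z^a$ acts on $H$ with finite order. Let $m$ be a common multiple of these orders. It does not depend on $p$.

For $z\in\Lambda\cap Z$, property (iii) shows that $z^m$ acts with order a power of $p$. For large $p$, Lemma 4(b) then shows that $z^m$ acts trivially.

Commutators in $\Lambda$ lie in $\Lambda\cap Z$. So $[g^m,g']=[g,g']^m$ acts trivially for all $g,g'\in\Lambda$. Thus every $g^m$ acts as an element of $\mathcal A$.

Finally, let $t\in\Gamma$. By (ii), $t^m$ acts as $(u^m)^p$. So $t^m$ has a $p$-th root in $\mathcal A$ for infinitely many primes $p$. By Lemma 4(a), $t$ acts on $H$ with finite order. By Lemma 5, $f$ is acyclic. This proves both cohomological assertions.

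### Step 3. The virtually solvable case

Let $\theta:\pi\to Q$ be a surjection onto a finite group, with solvable kernel $\pi'$. We show that full towers with $p$ large lift to full towers on $M'$.

The groups $\pi$ and $E_1$ can each be generated by $k$ elements, with $k\ge1$ independent of the tower. Take $p>|Q|^k$.

The $p$-group $E_1/\pi$ permutes the kernels of the surjections $\pi\to Q$. There are fewer than $p$ of these, so $\pi'$ is normal in $E_1$. A Sylow $p$-subgroup $S$ of $E_1/\pi'$ centralizes $Q$, because $p>|Q|$. Thus $E_1/\pi'=Q\times S$, and $\theta$ extends to $E_1$. The same argument extends it from $E_1$ to $E$.

The kernels $\pi'\trianglelefteq E_1'\trianglelefteq E'$ of these three surjections define a tower on $M'$ with the same deck groups. The subgroups $\varphi(\pi')\subset\Gamma$ and $\varphi(E')\subset\Lambda$ have index prime to $p$. Hence $p^b$ divides $[\varphi(E')Z:\varphi(\pi')Z]$, and the new tower is full.

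By Step 2, $f'$ is acyclic. By Lemma 6, $M$ is homeomorphic to $X$.

### Step 4. The nilmanifold attains the bound

Choose $x_1,\dots,x_b\in\Gamma$ projecting to a basis of $\Gamma Z/Z$. Let $p$ be an odd prime, and put $Z_j=\{z\in Z:z^{p^j}\in\Gamma\}$. Let $\Lambda$ be the group generated by $Z_2$ and the elements $x_i^{1/p}$.

The commutator map $N/Z\times N/Z\to Z$ is bilinear, so
$$[\Lambda,\Lambda]\subset Z_2,\qquad[\Lambda,\Gamma]\subset Z_1 .$$
By the first inclusion, $\Lambda\cap Z=Z_2$. The chain $\Gamma\trianglelefteq\Gamma Z_2\trianglelefteq\Lambda$ therefore defines a tower on $X$ with groups $(\mathbb Z/p^2)^a$ and $(\mathbb Z/p)^b$.

By the second inclusion, $\Gamma Z_1$ is normal in $\Lambda$. The quotient $\overline\Lambda=\Lambda/\Gamma Z_1$ has order $p^{a+b}$ and class at most $2$, and it is generated by elements of order $p$. Since $p$ is odd, $\overline\Lambda$ has exponent $p$.

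Any chain from $\Gamma$ to $\Lambda$ with abelian factors projects onto a chain from $1$ to $\overline\Lambda$. A factor of rank $j$ projects onto a factor of order at most $p^j$. So the ranks sum to at least $a+b$, and the tower has abelian rank $a+b$.

Together with Step 1 applied to $M=X$, this gives $\operatorname{disc-sym}_2(X)=(a,b)$. ∎
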